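\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Minimal surfaces with a Ricci-like condition]{The classification of minimal surfaces in spheres with a Ricci-like condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simply connected minimal surfaces in spheres whose Gaussian curvature satisfies $\Delta\log(1-K)=6K$, that is, those isometric to a pseudoholomorphic curve in $\Sp^5$. No assumption is made on the codimension or on the curvature ellipses. Tsouri and Vlachos proved that the nonflat exceptional ones in odd dimensional spheres are direct sums of associated pseudoholomorphic curves. We show that the substantial dimension is always odd, and that direct sums are the only examples unless the metric is of finite type. In that case the immersions correspond bijectively to inner functions on a real trigonal curve, which may be singular. If a nonflat $r$-exceptional surface in $\Sp^n$ is not a direct sum, then the genus $\gamma$ of this curve satisfies $1\le\gamma\le n-2r-3$. We determine exactly which triples $(n,r,\gamma)$ occur. In particular, there are complete nonflat examples that are not direct sums in every odd dimension $n\ge5$.
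\end{abstract}

\maketitle

\section{Introduction}

The induced metric of a minimal surface does not determine the surface, and one would like to know all the minimal surfaces that share a given metric. Lawson \cite{L} settled this for surfaces in Euclidean spaces that are isometric to a minimal surface in $\mathbb{R}^3$, and he raised the corresponding question in spheres. Tsouri and Vlachos \cite{TV} considered the following instance of it.

\begin{quotation}
\textit{Which minimal surfaces in spheres are locally isometric to a pseudoholomorphic curve lying in a totally geodesic $\Sp^5$ of the nearly K\"ahler sphere $\Sp^6$?}
\end{quotation}

Pseudoholomorphic curves in $\Sp^6$ go back to Bryant \cite{Br}. The metrics of those that lie in $\Sp^5$ are characterized (see \cite{EV}) by the Ricci-like condition
\[
\Delta\log(1-K)=6K \tag{$\ast$}
\]
at the points where the Gaussian curvature $K$ is less than one. Two classes of minimal surfaces that satisfy $(\ast)$ appear in \cite{TV}. The first consists of the flat ones, which were described by Kenmotsu \cite{K}. The second consists of the direct sums
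\[
a_1g_{\theta_1}\oplus\cdots\oplus a_mg_{\theta_m}\colon M\to\Sp^{6m-1}, \tag{$\ast\ast$}
\]
where $g_\theta$ is the associated family of a simply connected pseudoholomorphic curve $g\colon M\to\Sp^5$, the angles $\theta_j\in[0,\pi)$ are distinct, $a_j>0$ and $\sum a_j^2=1$. It is asked there whether any other examples exist.

A minimal surface in $\Sp^n$ is called $r$-exceptional if its first $r$ curvature ellipses have constant eccentricity, and exceptional if this holds for $r=[(n-3)/2]$. The main result of Tsouri and Vlachos \cite[Theorem 3]{TV} says that a nonflat simply connected substantial surface with $(\ast)$ is of the type $(\ast\ast)$, provided that it is exceptional and $n$ is odd. They exclude even $n$ under further assumptions on the ellipses. They also show that compact surfaces of genus at least two are exceptional if certain integrals converge. Later, Tsouri \cite{T} studied the moduli space of the exceptional surfaces when $M$ is not simply connected.

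In this paper we solve the classification problem without any of these hypotheses (Theorem \ref{class}). The substantial dimension $n$ is always odd. A metric with $(\ast)$ is either of infinite type, and then all its minimal immersions are of the type $(\ast\ast)$, or it has a spectral curve. The latter is a real algebraic curve $C$, possibly singular, with a function $\nu$ of degree three that vanishes at a single point $o$. We call a rational function on $C$ inner if it is regular where $|\nu|\le1$ and unimodular where $|\nu|=1$. We prove that there is an explicit bijection
\[
\left\{\begin{array}{c}\text{substantial isometric minimal}\\ M\to\Sp^{2N-1},\ \text{up to congruence}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{inner functions of degree }N\\ \text{with a multiple zero at }o\end{array}\right\},
\]
under which the direct sums correspond to the functions of $\nu$. We also characterize the curves that are spectral curves (Theorem \ref{real}).

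The classification shows precisely how far the theorem of Tsouri and Vlachos extends. Let $\gamma$ be the arithmetic genus of $C$. If a nonflat substantial surface in $\Sp^n$ with $(\ast)$ is not a direct sum, and $r$ is the largest integer for which it is $r$-exceptional, then
\[
n\ \text{is odd},\qquad r\not\equiv1\ \mathrm{mod}\ 3,\qquad 1\le\gamma\le n-2r-3 .
\]
Conversely, every such triple $(n,r,\gamma)$ is realized by a complete surface (Theorem \ref{sharp}). For $r\ge(n-3)/2$ the range of $\gamma$ is empty, and this is \cite[Theorem 3]{TV}. The case $r=0$ answers the above question of \cite{TV} affirmatively in every odd dimension $n\ge5$. Moreover, each metric of finite type has minimal immersions that are not direct sums, and for large odd $n$ its moduli space in $\Sp^n$ has dimension $n-\gamma-2$ (Theorem \ref{moduli}).

Several of our tools come from the theory of harmonic tori. For harmonic sequences and the Toda equations see \cite{BW,BPW}, and for polynomial Killing fields see \cite{BFPP}. The spectral curves of the Tzitz\'eica equation, to which $(\ast)$ reduces, were studied by Sharipov \cite{Sh}, Ma and Ma \cite{MM} and McIntosh \cite{M2}. For smooth curves, Theorem \ref{real} is essentially their construction; our proof uses the method of Segal and Wilson \cite{SW}. The idea of producing a harmonic map from a curve with a suitable rational function is found in McIntosh \cite{M1} and in Krichever and Nekrasov \cite{KN1,KN2}, where converse statements are obtained for doubly periodic maps. Our surfaces are merely local. The role of periodicity is taken over by the positivity of a Gram matrix, which also singles out the functions that occur.

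The plan of the paper is the following. Section 2 contains the notation and the structure equations. In Section 3 we define the spectral curve, and in Section 4 we prove the classification. Metrics with a prescribed spectral curve are constructed in Section 5. Section 6 deals with the surfaces that are not direct sums. The last section contains global consequences and an elementary example in $\Sp^5$.

\section{Preliminaries}

All surfaces are connected. We write $\langle\cdot,\cdot\rangle$ for the complex bilinear extension of the Euclidean product and $(v,w)=\langle v,\bar w\rangle$ for the Hermitian product. Two maps into $\Sp^n$ are \emph{congruent} if they differ by an isometry of $\Sp^n$. A map is \emph{substantial} if its image spans $\mathbb{R}^{n+1}$.

Let $f\colon M\to\Sp^n$ be a minimal surface, $z$ a complex coordinate and $\partial=\partial/\partial z$. Let $E_s\subset\C^{n+1}$ be the span of $f$ and its derivatives of order at most $s$ at a point, and let $\alpha_{s+1}$ be the component of $\partial^{s+1}f$ orthogonal to $E_s$. The $s$-th \emph{Hopf differential} is $\Phi_s=\langle\alpha_{s+1},\alpha_{s+1}\rangle dz^{2s+2}$. The $s$-th \emph{curvature ellipse} is homothetic to $\{\re(e^{i\varphi}\alpha_{s+1}):\varphi\in\mathbb{R}\}$. Hence its eccentricity is constant if and only if the ratio
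\begin{equation}\label{ratio}
|\langle\alpha_{s+1},\alpha_{s+1}\rangle|/\|\alpha_{s+1}\|^2
\end{equation}
is constant. The surface is \emph{$r$-exceptional} if this is so for $1\le s\le r$. By \cite{V}, an equivalent condition is that $\Phi_1,\dots,\Phi_{r+1}$ are holomorphic. Every minimal surface is $0$-exceptional.

We say that $f$ \emph{satisfies} $(\ast)$ if it is not totally geodesic and $(\ast)$ holds where $K<1$. We use the following facts from \cite{EV} and \cite[Sections 2 and 5]{TV}. If $f$ satisfies $(\ast)$, then the zeros of $1-K$ are isolated. If in addition $M$ is simply connected, then its metric is induced by a pseudoholomorphic curve $g\colon M\to\Sp^5$. This curve is substantial and has $\Phi_1=0$, and the Hopf differentials of $g_\theta$ are those of $g$ multiplied by $e^{2i\theta}$.

Until the end of Section 4, $M$ is a simply connected oriented surface with the metric of such a curve $g$. All computations take place on the universal cover $\tilde M$ of $\{K<1\}$. By $(\ast)$, the metric $\frac12(1-K)^{1/3}ds^2$ is flat, and we fix a holomorphic developing map $z\colon\tilde M\to\C$ for it. Then $ds^2=2e^u|dz|^2$, where $1-K=e^{-3u}$. Since $K=-e^{-u}\partial\db u$, we obtain the Tzitz\'eica equation
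\begin{equation}\label{tz}
\partial\db u=e^{-2u}-e^u .
\end{equation}
Conversely, every solution of \eqref{tz} defines a metric with $K<1$ that satisfies $(\ast)$. For $k\in\mathbb{Z}$ we put
\[
w_{-1}=-u,\quad w_0=0,\quad w_1=u,\quad w_{k+3}=w_k,\quad b_k=e^{(w_{k+1}-w_k)/2}.
\]
Then $w_{-k}=-w_k$ and $b_{-k-1}=b_k$. Equation \eqref{tz} reads $\partial\db w_k=b_k^2-b_{k-1}^2$, which is the compatibility condition of the system
\begin{equation}\label{sys}
\partial e_k=b_ke_{k+1}+\tfrac12(\partial w_k)e_k,\qquad
\db e_k=-b_{k-1}e_{k-1}-\tfrac12(\db w_k)e_k .
\end{equation}
We write \eqref{sys} as $de=\Omega e$. Here $e$ is the column $(e_k)_{k\in\mathbb{Z}}$ and $\Omega$ is a tridiagonal skew-Hermitian matrix of $1$-forms.

\begin{lemma}\label{seq}
The map $e\mapsto e_0$ is a bijection from the solutions of \eqref{sys} onto the solutions of $\partial\db\varphi=-e^u\varphi$. If $(e_k)$ corresponds to $\varphi$, then $((-1)^k\bar e_{-k})$ corresponds to $\bar\varphi$.
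\end{lemma}

\begin{proof}
Given $e_0=\varphi$, the first equation determines $e_1,e_2,\dots$ and the second determines $e_{-1},e_{-2},\dots$. The equation for $\varphi$ is equivalent to the second equation with $k=1$, and also to the first with $k=-1$. The remaining ones follow by induction on $|k|$ from $\partial\db e_k=\db\partial e_k$ and the compatibility condition. For the last assertion, conjugate \eqref{sys}.
\end{proof}

The isometric minimal immersions into $\Sp^n$ are thus the $\mathbb{R}^{n+1}$-valued solutions $f$ of $\partial\db f=-e^uf$ for which $e_{-1},e_0,e_1$ are orthonormal. In this case $\bar e_k=(-1)^ke_{-k}$, the vectors $e_{-s},\dots,e_s$ span $E_s$, and
\begin{equation}\label{lead}
e_{s+1}\equiv e^{-w_{s+1}/2}\alpha_{s+1}\mod E_s .
\end{equation}

\section{Killing fields and the spectral curve}

We consider matrices $X=(X_{jk})_{j,k\in\mathbb{Z}}$ of smooth complex functions on $\tilde M$. The entries $X_{j,j+m}$ form the \emph{$m$-th diagonal}. We call $X$ \emph{periodic} if $X_{j+3,k+3}=X_{jk}$, and \emph{parallel} if $dX=[\Omega,X]$. In terms of $x_{j,m}=e^{(w_{j+m}-w_j)/2}X_{j,j+m}$, the latter condition is
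\begin{align}
\partial x_{j,m}&=b_j^2x_{j+1,m-1}-b_{j+m-1}^2x_{j,m-1},\label{E1}\\
\db x_{j,m}-x_{j,m}\db(w_{j+m}-w_j)&=x_{j,m+1}-x_{j-1,m+1}.\label{E2}
\end{align}
If there is a least $m$ for which the $m$-th diagonal is not identically zero, we denote it by $\ord X$.

\begin{lemma}\label{low}
If $X$ is periodic and parallel with $\ord X=m$, then there is a constant $c\ne0$ such that $X_{j,j+m}=c\,e^{(w_j-w_{j+m})/2}$ for all $j$.
\end{lemma}

\begin{proof}
By \eqref{E2} for $m-1$, the function $c=x_{j,m}$ does not depend on $j$. Equation \eqref{E1} gives $\partial c=0$. Summing \eqref{E2} over three consecutive values of $j$ gives $\db c=0$.
\end{proof}

A \emph{Killing field} is a periodic parallel matrix with finitely many nonzero diagonals. Killing fields form an algebra $\mathcal K$. The \emph{symbol} of a periodic matrix is the $3\times3$ matrix
\[
X(\lambda)=\sum_l\big(X_{j,k+3l}\big)_{|j|,|k|\le1}\,\lambda^l .
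\]
Taking symbols respects products, and $X$ is parallel if and only if $dX(\lambda)=[\Omega(\lambda),X(\lambda)]$. The connection $\Omega(\lambda)$ is flat, and it is unitary for $|\lambda|=1$. The shift $(\delta_{j+3,k})$ is a Killing field with symbol $\lambda I$. We denote it by $\lambda$ and set $\nu=\lambda^2$.

Let $\mathcal F$ be the algebra of quotients $X/p(\lambda)$, where $X\in\mathcal K$ and $0\ne p\in\C[\lambda]$. Expanding at $\lambda=0$, we view its elements as periodic parallel matrices, so that $\ord$ is defined on $\mathcal F\smallsetminus\{0\}$.

Let $X^*$ be the conjugate transpose of a matrix $X$, and let $X^\tau_{jk}=(-1)^{j+k}X_{-k,-j}$. These two involutions commute and reverse products. They preserve $\mathcal K$, because $\Omega^*=\Omega^\tau=-\Omega$. On symbols they are given by
\begin{equation}\label{inv}
X^*(\lambda)=X(1/\bar\lambda)^*,\qquad X^\tau(\lambda)=JX(-\lambda)^tJ,
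\end{equation}
where $J_{jk}=(-1)^j\delta_{j,-k}$. We extend them to $\mathcal F$ by these formulas.

\begin{proposition}\label{field}
The algebra $\mathcal F$ is a field of degree one or three over $\C(\lambda)$. If the degree is three, then $\ord$ is a valuation with value group $\mathbb{Z}$ and $u$ is bounded. In particular, $K<1$ everywhere and $\tilde M=M$.
\end{proposition}

\begin{proof}
By Lemma \ref{low}, we have $\ord XY=\ord X+\ord Y$, so $\mathcal F$ has no zero divisors. A parallel symbol is determined by its value at one point. Hence $\mathcal F$ embeds in the algebra of $3\times3$ matrices over $\C(\lambda)$, and it is a division algebra. Since $\C(\lambda)^3$ is a vector space over $\mathcal F$, the dimension of $\mathcal F$ divides three. Thus $\mathcal F$ is generated by one element over $\C(\lambda)$, and it is commutative.

Suppose that all orders are multiples of three. By Lemma \ref{low}, we can then remove the diagonals of any $X\in\mathcal F$ one at a time, by subtracting constant multiples of powers of $\lambda$. So $X(\lambda)$ is scalar and $\mathcal F=\C(\lambda)$.

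Therefore, if the degree is three, there is $X\in\mathcal K$ whose order is prime to three. For $|\lambda|=1$ the norm of $X(\lambda)$ is constant on $\tilde M$, so the entries of $X$ are bounded. By Lemma \ref{low}, they include $ce^{u}$ and $ce^{-u/2}$, or $ce^{-u}$ and $ce^{u/2}$. Hence $u$ is bounded, and $1-K=e^{-3u}$ stays away from zero.
\end{proof}

We say that $M$ is of \emph{finite type} if the degree is three, and of \emph{infinite type} otherwise.

An \emph{admissible curve} is a reduced irreducible projective curve $C$, together with a morphism $\nu\colon C\to\C P^1$ of degree three and an antiholomorphic involution $\rho$, such that $\nu\circ\rho=1/\bar\nu$ and the following hold:

(a) The set $\nu^{-1}(0)$ consists of one smooth point $o$.

(b) Over each point of the unit circle lie three distinct points, which are smooth and fixed by $\rho$.

\noindent We write $\Gamma=\{|\nu|=1\}\subset C$, and $x^*=\overline{x\circ\rho}$ for a rational function $x$ on $C$.

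\begin{proposition}\label{curve}
Let $M$ be of finite type. Then $\mathcal A=\{X\in\mathcal K:X^\tau=X\}$, with its element $\nu$ and its involution $*$, is the ring of regular functions on $C\smallsetminus\{o,\rho(o)\}$ for an admissible curve $C$. The vanishing order at $o$ is $\frac12\ord$. Moreover:

(i) If $|\lambda_0|=1$, then there are orthonormal solutions $v_Q$ of $dv=\Omega(\lambda_0)v$, indexed by the three points $Q$ with $\nu(Q)=\lambda_0^2$, such that
\begin{equation}\label{diag}
X(\lambda_0)=\sum_QX(Q)\,v_Qv_Q^*\quad\text{for all }X\in\mathcal A .
\end{equation}

(ii) The arithmetic genus of $C$ is zero if and only if $M$ is flat.
\end{proposition}

\begin{proof}
Let $\mathcal F_0$ be the fixed field of $\tau$. Since $\lambda^\tau=-\lambda$, we have $\mathcal F=\mathcal F_0\oplus\lambda\mathcal F_0$, and $\mathcal F_0$ is cubic over $\C(\nu)$. By Lemma \ref{low}, $\tau$ multiplies the lowest diagonal of $X$ by $(-1)^{\ord X}$. It follows that the value group of $\mathcal F_0$ is $2\mathbb{Z}$. As $\ord\nu=6$, the valuation $\frac12\ord$ is the only place $o$ of $\mathcal F_0$ over $\nu=0$. Since $\nu^*=1/\nu$, there is also just one place over $\infty$.

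The $\C[\nu^{\pm1}]$-module $\mathcal A$ embeds in the $3\times3$ matrices over $\C[\lambda^{\pm1}]$ and spans $\mathcal F_0$ over $\C(\nu)$. Hence it is free of rank three. Let $C$ be $\operatorname{Spec}\mathcal A$ completed by the two places above as smooth points, and let $\rho$ be induced by $*$.

Let $|\lambda_0|=1$ and $\nu_0=\lambda_0^2$. If $X\in\mathcal A$ and $X(\lambda_0)$ vanishes at a point $p\in M$, then it vanishes everywhere. By \eqref{inv} so does $X(-\lambda_0)$, and thus $X\in(\nu-\nu_0)\mathcal A$. Evaluation at $(p,\lambda_0)$ therefore identifies $\mathcal A/(\nu-\nu_0)\mathcal A$ with a three-dimensional commutative $*$-algebra of complex $3\times3$ matrices. Such an algebra consists of all matrices that are diagonal in some orthonormal basis. So the fiber over $\nu_0$ consists of three reduced points fixed by $\rho$. Since $\mathcal A$ is free, $\nu$ is \'etale there. This proves (b), and parallel transport of the basis gives (i).

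If the arithmetic genus is zero, there is $t\in\mathcal A$ with divisor $o-\rho(o)$. Then $\ord t=2$ and $\ord t^*=-2$, so $t$ has a single diagonal. Applying Lemma \ref{low} to $t$ and $t^*$, we see that $w_{j+2}-w_j$ does not depend on $j$. Hence $u=0$. Conversely, if $K=0$, then $u=0$ and $t=(\delta_{j+2,k})$ lies in $\mathcal A$. Since $t^3=\nu$ and $\C[t^{\pm1}]$ is integrally closed, we get $\mathcal A=\C[t^{\pm1}]$.
\end{proof}

We call $C$ the \emph{spectral curve} of $M$, and its arithmetic genus $\gamma$ the \emph{spectral genus}. Another choice of $z$ only multiplies $\nu$ by a unimodular constant.

For each $\nu_0$ on the unit circle we choose a square root $\lambda_0$. For $Q$ over $\nu_0$, we extend $v=v_Q$ to a solution of \eqref{sys} by $v_{k+3}=\lambda_0v_k$, and we denote its component $v_0$ by $\psi_Q\colon M\to\C$.

\section{Minimal surfaces and inner functions}

Let $f\colon M\to\Sp^n$ be an isometric minimal immersion and $(e_k)$ its sequence. The Gram matrix $G_{jk}=(e_j,e_k)$ is parallel and satisfies $G^*=G^\tau=G$. We set
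\[
H_f=I+2G_+,
\]
where $G_+$ is the strictly upper triangular part of $G$. For $|a|=1$, let $h_a(\lambda)=(a+\lambda)/(a-\lambda)$.

\begin{proposition}\label{gram}
Let $f$ be substantial. Then $H_f$ determines $f$ up to congruence. It lies in $\mathcal F$ and satisfies $H_f^\tau=H_f$, $H_f^*=-H_f$ and $\ord(H_f-1)\ge4$. Its symbol has the form
\begin{equation}\label{pf}
H_f(\lambda)=\sum_ih_{\lambda_i}(\lambda)\,\Pi_i ,
\end{equation}
where the $\lambda_i$ are distinct unimodular constants, the matrices $\Pi_i$ are positive semidefinite and $\sum_i\rank\Pi_i=n+1$.
\end{proposition}

\begin{proof}
We apply \eqref{E1} and \eqref{E2} to $X=G$. We have $x_{0,0}=1$, $x_{0,1}=0$ and
\[
\partial x_{j,1}=b_j^2(x_{j+1,0}-x_{j,0}),\qquad \db x_{j,0}=x_{j,1}-x_{j-1,1}.
\]
By induction in both directions, $x_{j,0}=1$ and $x_{j,1}=0$ for all $j$. By \eqref{E2}, $x_{j,2}$ does not depend on $j$, and it vanishes because $G_{-1,1}=0$. In turn $x_{j,3}$ does not depend on $j$, and it vanishes because $G_{0,3}=-G_{-3,0}$.

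In particular, all $e_k$ are unit vectors, so $|G_{jk}|\le1$. We claim that $G$ is periodic. Suppose that its $m$-th diagonal is periodic. By \eqref{E2}, the difference $x_{j+3,m+1}-x_{j,m+1}$ does not depend on $j$. At each point the sequence $(x_{j,m+1})_j$ is bounded, so this difference is zero. The claim follows by induction and $G^*=G$.

Since $f$ is real analytic and substantial, the vectors $e_k(p)$ span $\C^{n+1}$ at any point $p$. By the claim, there is a unitary map $U$ with $Ue_k(p)=e_{k+3}(p)$ for all $k$. The solution $(Ue_k-e_{k+3})$ of \eqref{sys} vanishes at $p$, hence to infinite order. By analyticity, $Ue_k=e_{k+3}$ everywhere. Let $U=\sum\lambda_iP_i$ be the spectral decomposition, and let $\Pi_i$ be the Gram matrix of $P_ie_{-1},P_ie_0,P_ie_1$. These vectors span the image of $P_i$, so $\sum\rank\Pi_i=n+1$. Moreover,
\[
\big(G_{j,k+3l}\big)_{|j|,|k|\le1}=\sum_i\bar\lambda_i^l\,\Pi_i,\qquad \sum_i\Pi_i=I .
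\]
Summing the geometric series gives \eqref{pf}.

The main diagonal of $G$ is constant and the first one vanishes. Hence \eqref{E1} and \eqref{E2} also hold for $G_+$. Thus $H_f$ is parallel, and by \eqref{pf} it lies in $\mathcal F$ and $H_f^*=-H_f$. From $G^\tau=G$ we get $H_f^\tau=H_f$. Finally, $H_f$ determines the inner products of all derivatives of $f$ at a point, and these determine $f$ up to congruence.
\end{proof}

Let $C$ be an admissible curve. An \emph{inner function} is a nonconstant rational function $B$ on $C$ that is regular on $\{|\nu|\le1\}$ and satisfies $|B|=1$ on $\Gamma$. At a singular point, regular means belonging to the local ring of $C$. If a rational function $H$ has at most a simple pole at $Q\in\Gamma$, its \emph{mass} $\mu(Q)$ is the value of $H/h_{\nu(Q)}(\nu)$ at $Q$. The next lemma is classical for the disc.

\begin{lemma}\label{cayley}
The map $B\mapsto H=(1+B)/(1-B)$ is a bijection from the inner functions onto the nonconstant rational functions with $H^*=-H$ that are regular except for simple poles of positive mass on $\Gamma$. These satisfy $\re H>0$ on $\{|\nu|<1\}$.
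\end{lemma}

\begin{proof}
If $B$ is inner, then $BB^*=1$, and $|B|<1$ on $\{|\nu|<1\}$ by the maximum principle on the normalization. So $H^*=-H$, and $H$ is regular with positive real part on $\{|\nu|<1\}$. By reflection it is regular on $\{|\nu|>1\}$. The positivity of $\re H$ on one side of $\Gamma$ forces each pole to be simple with positive mass.

Conversely, near $Q\in\Gamma$ the function $H-\mu(Q)h_{\nu(Q)}(\nu)$ is holomorphic, and it is imaginary on $\Gamma$. Hence $\liminf\re H\ge0$ as we approach $\Gamma$ from $\{|\nu|<1\}$. By the maximum principle $\re H>0$ on that set, so $(H-1)/(H+1)$ is inner.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{class}
Let $M$ be a simply connected surface with the metric of a nontotally geodesic pseudoholomorphic curve $g\colon M\to\Sp^5$.

(i) If $M$ is of infinite type, then every substantial isometric minimal immersion $f\colon M\to\Sp^n$ is congruent to a surface of the type $(\ast\ast)$.

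(ii) If $M$ is of finite type, then the congruence classes of such immersions correspond bijectively to the inner functions $B$ on the spectral curve that vanish at least to second order at $o$ and satisfy $n+1=2\deg B$. The immersion that corresponds to $B$ is
\begin{equation}\label{formula}
f=\big(\sqrt{\mu(Q_1)}\,\psi_{Q_1},\dots,\sqrt{\mu(Q_N)}\,\psi_{Q_N}\big)\colon M\to\Sp^{2N-1}\subset\C^N,
\end{equation}
where $Q_1,\dots,Q_N$ are the poles of $(1+B)/(1-B)$ and $\mu(Q_i)$ are their masses. It is of the type $(\ast\ast)$ if and only if $B\in\C(\nu)$.

In both cases $n$ is odd.
\end{theorem}

\begin{proof}
Assume first that $M$ is of finite type. Let $H$ be a rational function on $C$ with $p(\nu)H\in\mathcal A$, where $p$ is a polynomial with simple unimodular roots. Then the poles of the symbol $H(\lambda)$ in $\C\smallsetminus\{0\}$ are simple and lie at square roots $\lambda_0$ of the roots $\nu_0$ of $p$. Define $\Pi(\lambda_0)$ by requiring that $H(\lambda)-h_{\lambda_0}(\lambda)\Pi(\lambda_0)$ be regular at $\lambda_0$. From \eqref{diag}, \eqref{inv} and the identity
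\begin{equation}\label{hh}
h_{\lambda_0}(\lambda)+h_{-\lambda_0}(\lambda)=2h_{\nu_0}(\nu),
\end{equation}
we obtain
\begin{equation}\label{res}
\Pi(\lambda_0)=\frac12\sum_{\nu(Q)=\nu_0}\mu(Q)\,v_Qv_Q^*,\qquad \Pi(-\lambda_0)=J\,\Pi(\lambda_0)^tJ .
\end{equation}

By Proposition \ref{gram}, this applies to $H=H_f$. It shows that the masses are nonnegative and that exactly $(n+1)/2$ of them are positive. By Lemma \ref{cayley}, $B_f=(H_f-1)/(H_f+1)$ is inner of degree $(n+1)/2$. It has a multiple zero at $o$, and it determines $f$ up to congruence.

Conversely, let $B$ be inner of degree $N$ with a multiple zero at $o$, and let $H=(1+B)/(1-B)$. By Lemma \ref{cayley}, formula \eqref{res} applies to $H$. Since $\ord(H-1)\ge4$, the symbol of $H$ is regular at $\lambda=0$ with value $I$. Since $H^*=-H$, it is regular at $\infty$ with value $-I$. Summing over the poles $\lambda_i$, we find that $H(\lambda)-\sum h_{\lambda_i}(\lambda)\Pi(\lambda_i)$ does not depend on $\lambda$. Its values at $0$ and $\infty$ are opposite, so it is zero. In particular, $\sum\Pi(\lambda_i)=I$.

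Define $f$ by \eqref{formula}, viewed as a map into $\mathbb{R}^{2N}$. By Lemma \ref{seq}, it solves $\partial\db f=-e^uf$, and the Gram matrix of its sequence is
\[
G=\frac12\sum_Q\mu(Q)\big(v_Qv_Q^*+(v_Qv_Q^*)^\tau\big),
\]
where $v_Q$ now stands for the extended sequence. By \eqref{res}, the block $(G_{j,k+3l})_{|j|,|k|\le1}$ equals $\sum\bar\lambda_i^l\Pi(\lambda_i)$. The case $l=0$ shows that $f$ is an isometric minimal immersion into $\Sp^{2N-1}$. The cases $l>0$ show that $H_f=H$. By the first part, the image of $f$ spans a space of dimension $2\deg B=2N$. So $f$ is substantial, and the bijection is established.

It remains to prove, for $M$ of either type, that $f$ is of the type $(\ast\ast)$ if and only if $H_f\in\C(\nu)$. This will also give (i), since there $\mathcal F=\C(\lambda)$ and $H_f^\tau=H_f$. By \eqref{pf} and \eqref{hh}, the condition $H_f\in\C(\nu)$ means that
\begin{equation}\label{scalar}
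H_f=\sum_{j=1}^ma_j^2\,h_{\nu_j}(\nu),
\end{equation}
with distinct unimodular $\nu_j$, $a_j>0$, $\sum a_j^2=1$ and $n+1=6m$.

Consider $f=g_\theta$. From $\Phi_1=0$ we get $G_{-2,2}=0$, so $\ord(H_f-1)>4$ by Lemma \ref{low}. If $M$ is of finite type, then $B_f$ has degree three and a triple zero at $o$. Its divisor is therefore $3o-3\rho(o)$, and it is a multiple of $\nu$. So for either type, $H_{g_\theta}=h_{\nu_\theta}(\nu)$ for some unimodular $\nu_\theta$. It follows that $e_3\perp E_2$ and $G_{3,-3}=\nu_\theta$. By \eqref{lead}, the second Hopf differential of $g_\theta$ is $-\nu_\theta dz^6$. Hence $\theta\mapsto\nu_\theta$ is a bijection from $[0,\pi)$ onto the unit circle.

Gram matrices add under orthogonal sums. Thus the functions \eqref{scalar} are exactly those of the surfaces $(\ast\ast)$, and Proposition \ref{gram} completes the proof.
\end{proof}

\begin{remark}
Taking $B=\nu/\nu_\theta$ shows that the three functions $\psi_Q$ with $\nu(Q)=\nu_\theta$ are complex coordinates of $g_\theta$. So \eqref{formula} combines individual coordinates of members of the associated family, whereas $(\ast\ast)$ gives the same weight to the three coordinates of each member.
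\end{remark}

\section{Metrics with a prescribed spectral curve}

The following result completes the classification. Singular curves are included, and they will be needed in Section 6.

\begin{theorem}\label{real}
Every admissible curve is the spectral curve of a complete metric on the plane that satisfies $(\ast)$.
\end{theorem}

\begin{proof}
Let $R$ be the ring of regular functions on $C\smallsetminus\{o,\rho(o)\}$. Adjoin $\lambda=\sqrt\nu$ to the function field of $C$. We obtain a cubic extension $F$ of $\C(\lambda)$, with trace $\Tr$, and an involution $\sigma$ that fixes $R$ and sends $\lambda$ to $-\lambda$. There is one place of $F$ over $\lambda=0$. We denote its valuation by $\ord$ and choose a local coordinate $\zeta$ there with $\zeta^3=\lambda$. Then $\sigma\zeta=-\zeta$.

\smallskip
\textit{Step 1: a chain of lattices.}
For $0<|a|\le1$, let $R_a$ be the localization of the $\C[\lambda^{\pm1}]$-algebra $R\oplus\lambda R$ at $\lambda=a$. We use $\vee$ for duals with respect to the form $\Tr(\varphi\psi)$. We have $R_a^\vee=R_a$ when three distinct points of $C$ lie over $a^2$. The other values of $a$ form finitely many pairs $\pm a$ in the open disc. Let $Z$ contain one element of each pair. Put $S_a=R_a^\vee$ for $a\in Z$, and $S_a=R_a$ otherwise. Then $\sigma S_{-a}=S_a^\vee$ for all $a$.

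Let $\mathcal O$ be the principal ideal domain of rational functions of $\lambda$ without poles in the closed unit disc. The set
\[
\Lambda_k=\{\varphi\in F:\ord\varphi\ge k\text{ and }\varphi\in S_a\text{ for }0<|a|\le1\}
\]
is a free $\mathcal O$-module of rank three with the prescribed localizations, and $\Lambda_{k+3}=\lambda\Lambda_k$. At $\lambda=0$, the dual of $\{\ord\ge k\}$ is $\{\ord\ge-k-2\}$. Hence
\begin{equation}\label{dual}
\lambda\Lambda_k^\vee=\sigma\Lambda_{1-k}.
\end{equation}

\smallskip
\textit{Step 2: a flag in a Hilbert space.}
The set $\tilde\Gamma=\{(Q,\lambda):Q\in\Gamma,\ \lambda^2=\nu(Q)\}$ is a threefold covering of the circle $|\lambda|=1$. We lift arc length to $\tilde\Gamma$ and normalize it to a probability measure. Let $W_k$ be the closure of $\Lambda_k$ in $L^2(\tilde\Gamma)$. A basis of $\Lambda_k$ gives a bounded isomorphism $L^2(\Sp^1)^3\to L^2(\tilde\Gamma)$ that maps $(\mathcal H^2)^3$ onto $W_k$, where $\mathcal H^2$ is the Hardy space. A rational function lies in $\mathcal H^2$ only if it lies in $\mathcal O$, so
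\begin{equation}\label{cap}
F\cap W_k=\Lambda_k .
\end{equation}
The same isomorphism shows that $\bigcap W_k=0$ and that $\bigcup W_k$ is dense. It also shows that the coefficient of $\zeta^k$ extends from $\Lambda_k$ to a nonzero continuous functional $\ell_k$ on $W_k$, with kernel $W_{k+1}$.

Let $\mathsf c\varphi=\overline{\sigma\varphi}$. This is an antiunitary involution. The annihilator of $\mathcal H^2$ for the form $\int\varphi\psi$ is $\lambda\mathcal H^2$. Using dual bases and \eqref{dual}, we obtain
\begin{equation}\label{perp}
W_k^\perp=\mathsf cW_{1-k}.
\end{equation}
For $\varphi\in\Lambda_k$ and $\psi\in\Lambda_{-k}$, the function $\Tr(\varphi\,\sigma\psi)$ lies in $\mathcal O$. Its mean on the circle is its value at zero. By continuity,
\begin{equation}\label{pair}
\int\varphi\,\sigma\psi=(-1)^k\ell_k(\varphi)\ell_{-k}(\psi)\quad\text{for }\varphi\in W_k,\ \psi\in W_{-k}.
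\end{equation}

\smallskip
\textit{Step 3: the metric.}
Since $C\smallsetminus\{\rho(o)\}$ is affine, some element of $R$ has a simple zero at $o$. Dividing it by $\lambda$ and scaling, we get $\xi\in\lambda R$ with $\xi=\zeta^{-1}+\cdots$. Then $\sigma\xi=-\xi$, $\xi W_k\subset W_{k-1}$ and $\ell_{k-1}(\xi\varphi)=\ell_k(\varphi)$.

For $z\in\C$, let $W_k(z)=e^{-\bar z\xi}W_k$. There is a unique $\chi_k(z)\in W_k$ with $\ell_k(\chi_k)=1$ such that $\eta_k=e^{-\bar z\xi}\chi_k$ is orthogonal to $W_{k+1}(z)$. The vectors $\eta_k$ depend smoothly on $z$, form an orthogonal basis, and satisfy $\eta_{k+3}=\lambda\eta_k$. Define $w_k$ by $\|\eta_k\|^2=e^{-w_k}$. The derivatives of $\chi_k$ lie in $W_{k+1}$, so
\[
\partial\eta_k\in W_{k+1}(z),\qquad \db\eta_k\in-\eta_{k-1}+W_k(z).
\]
Differentiating $(\eta_k,\eta_j)=e^{-w_k}\delta_{jk}$, we deduce that
\[
\partial\eta_k=e^{w_{k+1}-w_k}\eta_{k+1},\qquad \db\eta_k=-\eta_{k-1}-(\db w_k)\eta_k .
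\]
Thus the orthonormal basis $e_k=e^{w_k/2}\eta_k$ solves \eqref{sys}.

Because $\sigma\xi=-\xi$, relation \eqref{perp} also holds for the spaces $W_k(z)$. So $\mathsf c\eta_{-k}$ is a multiple of $\eta_k$. By \eqref{pair}, $(\eta_k,\mathsf c\eta_{-k})=\int\chi_k\,\sigma\chi_{-k}=(-1)^k$. Hence $w_{-k}=-w_k$ and $\mathsf ce_k=(-1)^ke_{-k}$. As also $w_{k+3}=w_k$, the compatibility condition of \eqref{sys} says that $u=w_1$ solves \eqref{tz} on $\C$.

\smallskip
\textit{Step 4: its spectral curve.}
For $x\in R$, put $X_{jk}=(xe_j,e_k)$. This matrix is periodic and parallel. It has finitely many nonzero diagonals, since $xW_k(z)\subset W_{k+\ord x}(z)$ and the adjoint of $x$ is $x^*\in R$. From $\sigma x=x$ and $\mathsf ce_k=(-1)^ke_{-k}$ we get $X^\tau=X$. So $x\mapsto X$ embeds $R$ in $\mathcal A$, preserving $\nu$ and $*$. In particular, the metric $2e^u|dz|^2$ is of finite type. It is complete by Proposition \ref{field}.

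Let now $X\in\mathcal A$. Both rings have rank three, so $p(\nu)X=y\in R$ for some polynomial $p\ne0$. At $z=0$, the map $e_j\mapsto\sum X_{jk}e_k$ is a bounded operator that sends $W_0$ into some $W_m$. It must be multiplication by $x=y/p(\nu)$. By \eqref{cap}, $x\Lambda_0\subset\Lambda_m$. Localizing at $a\notin Z$ gives $x\in R_a$. Every point of the punctured closed disc has a square root outside $Z$, so $x$ is regular on $\{0<|\nu|\le1\}$. The same holds for $x^*$. Hence $x\in R$, and $\mathcal A=R$.
\end{proof}

\section{Surfaces that are not direct sums}

On an admissible curve we use the coordinate $t=\nu^{1/3}$ at $o$. Let $\mathcal B$ be the set of inner functions that have a multiple zero at $o$ and do not lie in $\C(\nu)$. For $B\in\mathcal B$, let $\kappa(B)\ge2$ be the least exponent not divisible by three in the Taylor series of $B$ in $t$. Equivalently, $\kappa(B)$ is the vanishing order of $B(e^{2\pi i/3}t)-B(t)$. We obtain the same number if we use $H=(1+B)/(1-B)$ in place of $B$. Since three is prime, $\nu$ and $B$ generate the function field of the curve.

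\begin{lemma}\label{raise}
Let $B\in\mathcal B$ have degree $N$. Then $\mathcal B$ contains functions with the same $\kappa$ of every degree at least $N+2$. It also contains one of degree $N+1$ if $B$ takes exactly two values on some fiber of $\nu|_\Gamma$.
\end{lemma}

\begin{proof}
Let $|\beta|=|\nu_0|=1$, and suppose that $B=\beta$ at exactly $i$ points over $\nu_0$. By Lemma \ref{cayley}, the function
\[
\frac12\Big(\frac{\beta+B}{\beta-B}+h_{\nu_0}(\nu)\Big)
\]
corresponds to an element of $\mathcal B$ with the same $\kappa$. It has $N+3-i$ poles. The values $i=0$ and $i=1$ can always be arranged, because $B$ separates the points of a generic fiber. Iteration gives the first assertion, and $i=2$ gives the second.
\end{proof}

The next theorem is the sharp form of \cite[Theorem 3]{TV}.

\begin{theorem}\label{sharp}
Let $f\colon M\to\Sp^n$ be a nonflat, simply connected, substantial minimal surface that satisfies $(\ast)$ and is not of the type $(\ast\ast)$. Then $M$ is of finite type, and there is a largest $r\ge0$ such that $f$ is $r$-exceptional. If $\gamma$ is the spectral genus, then
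\begin{equation}\label{range}
n\ \text{is odd},\qquad r\not\equiv1\ \mathrm{mod}\ 3,\qquad 1\le\gamma\le n-2r-3 .
\end{equation}
Conversely, every triple of nonnegative integers $(n,r,\gamma)$ that satisfies \eqref{range} arises from a complete surface of this kind.
\end{theorem}

\begin{proof}
By Theorem \ref{class}, $M$ is of finite type, $f$ corresponds to some $B\in\mathcal B$ of degree $N$, and $n=2N-1$. Proposition \ref{curve}(ii) gives $\gamma\ge1$. Let $\kappa=\kappa(B)$.

The morphism $(\nu,B)$ maps $C$ birationally onto a curve in $\C P^1\times\C P^1$ of bidegree $(N,3)$, whose arithmetic genus is $2(N-1)$. The analytic local ring of this curve at the image of $o$ is generated by $t^3$ and a series $y$ of order $\kappa$. It has the basis $1,y,y^2$ over $\C\{t^3\}$, so its codimension in $\C\{t\}$ is $[\kappa/3]+[2\kappa/3]=\kappa-1$. The same holds at $\rho(o)$. Both points are smooth on $C$, and therefore
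\begin{equation}\label{cast}
\gamma\le2(N-1)-2(\kappa-1)=2(N-\kappa).
\end{equation}

To obtain \eqref{range}, it suffices to show that $r=\kappa-2$. There is a polynomial $p$ of degree less than $\kappa/3$ with $\ord(H_f-p(\nu))=2\kappa$. Hence $G_{jk}$ is constant for $|j-k|<2\kappa$. By Lemma \ref{low},
\[
G_{-\kappa,\kappa}=c\,e^{-w_\kappa}=c\,e^{\pm u},\qquad c\ne0 .
\]
For $1\le s\le\kappa-1$, let $\hat e_{\pm(s+1)}$ be the component of $e_{\pm(s+1)}$ orthogonal to $E_s$. By \eqref{lead}, the ratio \eqref{ratio} equals
\[
|(\hat e_{-s-1},\hat e_{s+1})|/\|\hat e_{s+1}\|^2 .
\]
The denominator is determined by the $G_{jk}$ with $|j-k|\le2s+1$, so it is constant. It is not zero, for otherwise $E_s$ would be a fixed subspace of dimension at most $2\kappa-1<2N$ containing the image of $f$. The difference $G_{-s-1,s+1}-(\hat e_{-s-1},\hat e_{s+1})$ is determined by the same entries, so it is constant too. Thus the ratio is constant for $s\le\kappa-2$. For $s=\kappa-1$ it is a positive multiple of $|ce^{\pm u}-c'|$, with $c'$ constant. This function is not constant, because $u$ is not. Hence $r=\kappa-2$.

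\smallskip
We turn to the converse. Put $\kappa=r+2$, which is prime to three. Write $\gamma=2m-\epsilon$, where $m\ge1$ and $\epsilon\in\{0,1\}$. Then \eqref{range} says that $(n+1)/2\ge\kappa+m$. In view of Theorems \ref{class} and \ref{real}, Proposition \ref{curve}(ii) and the first part, it suffices to find, for each degree at least $\kappa+m$, an admissible curve of genus $\gamma$ and a function $B\in\mathcal B$ of that degree with $\kappa(B)=\kappa$.

Let $N=\kappa+m$ and $j=[\kappa/3]+1$. Consider the curve $D\subset\C P^1\times\C P^1$ of bidegree $(N,3)$ given by
\begin{equation}\label{D}
(2-\nu)^mB^3+\epsilon\,\nu^jB^2-\epsilon\,\nu^{N-j}B-\nu^\kappa(2\nu-1)^m=0 .
\end{equation}
It is invariant under $\rho(\nu,B)=(1/\bar\nu,1/\bar B)$, and it contains no fiber of $\nu$. Its only point over $\nu=0$ is $(0,0)$. Give $\nu$ and $B$ the weights $3$ and $\kappa$. Since $\kappa<3j\le\kappa+2$, the part of lowest weight in \eqref{D} is $2^mB^3-(-1)^m\nu^\kappa$. So the germ of $D$ at $(0,0)$ is a single reduced branch $\nu=t^3$, $B=ct^\kappa+\cdots$ with $c\neq0$. Every component of $D$ passes through this point. Hence $D$ is reduced and irreducible.

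For $\nu=e^{2i\alpha}$ and $B=e^{2i\beta}$ with $\alpha,\beta$ real, division by $2i\nu^{N/2}B^{3/2}$ turns \eqref{D} into
\begin{equation}\label{trig}
|2-\nu|^m\sin(3\beta+\delta_1(\alpha))+\epsilon\sin(\beta+\delta_2(\alpha))=0,
\end{equation}
where $\delta_1,\delta_2$ are real analytic and vanish at $\alpha=0$. If $|2-\nu|^m>\epsilon$, the left hand side alternates in sign at the extrema of the first sine. Then \eqref{D} has three distinct unimodular roots $B$. The only other case is $\epsilon=1$ and $\nu=1$, where \eqref{D} reads $(B-1)(B+1)^2=0$. With $\beta=\pi/2+\beta_1$, the left hand side of \eqref{trig} is then
\[
-4m\alpha^2+\tfrac12\big(3\beta_1+\delta_1'(0)\alpha\big)^2-\tfrac12\big(\beta_1+\delta_2'(0)\alpha\big)^2
\]
up to terms of third order. This quadratic form is positive on the line $\alpha=0$ and negative on the line $3\beta_1+\delta_1'(0)\alpha=0$. So $(1,-1)$ is a node with two real branches, both transversal to the fiber.

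Let $C$ be obtained by normalizing $D$ only at $(0,0)$, at $(\infty,\infty)$ and, if $\epsilon=1$, at this node. Then $C$ is admissible, of arithmetic genus
\[
2(N-1)-2(\kappa-1)-\epsilon=\gamma .
\]
The function $B$ is inner, since $2-\nu$ has no zeros in the closed disc. It has degree $\kappa+m$, and $\kappa(B)=\kappa$.

Lemma \ref{raise} now provides all higher degrees, except for $\kappa+m+1$ when $\epsilon=0$. In that case we take the smooth model of
\[
B^3=\nu^\kappa q_1^2q_2\cdots q_m,\qquad q_i=\frac{\nu-s_i}{1-s_i\nu},
\]
with distinct $s_i\in(0,1)$. It is admissible, and it is a cyclic triple cover with $2m+2$ branch points. So its genus is $2m$. The function $B$ is inner of degree $\kappa+m+1$, with $\kappa(B)=\kappa$.
\end{proof}

\begin{remark}
Theorem \ref{sharp} shows that a nonflat surface with $(\ast)$ is exceptional only if it is locally a direct sum. In $\Sp^{6m-1}$, the triple $(6m-1,3m-3,1)$ satisfies \eqref{range}. So \cite[Theorem 3]{TV} fails for every $m$ if the condition on the last of its $3m-2$ ellipses is dropped and the metric is unrestricted. For a nonflat metric of spectral genus $\gamma$, however, it is enough to assume that the surface is $r$-exceptional with $2r>n-3-\gamma$.
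\end{remark}

For a fixed nonflat metric, \eqref{range} says that only direct sums occur when $n<\gamma+3$. The next result describes the situation for large $n$.

\begin{theorem}\label{moduli}
Let $M$ be simply connected and of finite type, with spectral genus $\gamma$, and let $n$ be odd.

(i) If $n\ge2\gamma+7$, then $M$ has a substantial isometric minimal immersion into $\Sp^n$ that is not of the type $(\ast\ast)$.

(ii) If $\gamma\ge1$ and $n\ge4\gamma+5$, then the congruence classes of substantial isometric minimal immersions into $\Sp^n$, parametrized by their poles and masses, form a nonempty manifold of dimension $n-\gamma-2$.
\end{theorem}

\begin{proof}
Let $C'$ be the curve obtained from $C$ by creating ordinary cusps at $o$ and $\rho(o)$. Its arithmetic genus is $\gamma+2$. For a finite set $D\subset\Gamma$, the space $H^0(C',D)$ consists of the functions on $C$ that are regular apart from simple poles in $D$ and whose differentials vanish at $o$ and $\rho(o)$. Let $V_D$ be its real form $\{H^*=-H\}$. Elements of $V_D$ have real masses. By the Riemann--Roch theorem,
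\[
\dim_{\mathbb R}V_D\ge\#D-\gamma-1,
\]
with equality if $\#D\ge2\gamma+3$.

(i) Let $D$ be the union of the fibers over $d=[\gamma/2]+2$ points $\nu_i$ of the circle. The functions of $\nu$ in $V_D$ form a subspace of dimension $d+1<3d-\gamma-1$. Take $H\in V_D$ outside it. After adding real multiples of the $h_{\nu_i}(\nu)$, we may assume that the least mass on each fiber is zero. By Lemma \ref{cayley}, $\re H(o)>0$, and $(H-i\im H(o))/\re H(o)$ corresponds to some $B\in\mathcal B$ of degree at most $2d$. If the degree is $2d-1$ or $2d$, then some fiber contains exactly two poles. In all cases, Lemma \ref{raise} gives elements of $\mathcal B$ of every degree $N\ge2d$. Since $2d\le\gamma+4$, the assertion follows.

(ii) Let $N=(n+1)/2\ge2\gamma+3$. The spaces $V_D$ with $\#D=N$ form a vector bundle of rank $N-\gamma-1$ over a manifold of dimension $N$. By Theorem \ref{class} and Lemma \ref{cayley}, the moduli space is the subset where all $N$ masses are positive and $H(o)=1$. The first condition is open. At a point $(D,H)$ of the moduli space, evaluation at $o$ maps $V_D$ onto $\C$, because $V_D$ contains $H$ and the constant $i$. So we obtain a submanifold of dimension $2N-\gamma-3=n-\gamma-2$. It is nonempty by (i).
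\end{proof}

\section{Global results}

We now drop the assumption that $M$ is simply connected. The following consequence of the classification removes the conditions on the curvature ellipses from \cite[Theorems 4, 5 and 6]{TV}.

\begin{theorem}\label{global}
Let $f\colon M\to\Sp^n$ be a substantial minimal surface that satisfies $(\ast)$. Then $n$ is odd. Suppose moreover that $\sup K=1$, or that $\inf K=-\infty$, or that $M$ is compact with $\chi(M)\ne0$. Then $n\equiv5\ \mathrm{mod}\ 6$, and the lift of $f$ to the universal cover is of the type $(\ast\ast)$.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{class} for the lift. If $M$ is compact and $K<1$ everywhere, then integration of $(\ast)$ gives $\chi(M)=0$. So in each of the three cases the function $u=-\frac13\log(1-K)$ is unbounded on $\{K<1\}$. By Proposition \ref{field}, the universal cover is of infinite type, and Theorem \ref{class}(i) applies.
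\end{proof}

By Theorem \ref{sharp}, completeness cannot replace these hypotheses. Here is an example that can be checked by hand.

\begin{example}
Fix $a>1$, put $b=1/(2a^2)$ and write $z=x+iv$. Let $u(x)$ be the periodic solution of $u''=4(e^{-2u}-e^u)$ with $e^{u(0)}=a$ and $u'(0)=0$. It solves \eqref{tz}, and $y=e^u$ satisfies
\[
y'^2=8(a-y)(y^2-by-ab),\qquad b<y\le a .
\]
Let $\varphi(x)$ be a real analytic square root of $a-y$. Let $\psi(x)=\sqrt{y-b}\,e^{i\vartheta}$, where $\vartheta'=\sqrt{1-b/a}\,/(y-b)$. One finds
\[
\varphi''=(2b-4y)\varphi,\qquad\psi''=(2a-4y)\psi,\qquad\varphi'^2+|\psi'|^2=2(a-b)y .
\]
Hence
\[
f=\frac1{\sqrt{a-b}}\Big(\varphi\,e^{i\sqrt{2b}\,v},\ \psi\cos(\sqrt{2a}\,v),\ \psi\sin(\sqrt{2a}\,v)\Big)
\]
is a minimal immersion of the plane into $\Sp^5\subset\C^3$. Its metric $2y|dz|^2$ is complete and nonflat, and it satisfies $(\ast)$. The line $x=0$ is mapped to a great circle, so along it the first curvature ellipse is a segment. Thus $\Phi_1\ne0$, and $f$ is not congruent to a pseudoholomorphic curve. If $\sqrt{b/a}$ is rational, $f$ descends to a cylinder.
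\end{example}

\begin{remark}
Theorem \ref{class} describes the universal cover of every minimal torus that satisfies $(\ast)$, but it does not solve the period problem. We do not know whether a nonflat surface \eqref{formula} with $B\notin\C(\nu)$ can be doubly periodic.
\end{remark}

\end{document}
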